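\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\slack}{slack}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Lazy Cops and Robbers on surfaces: a subpolynomial bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cops and Robbers, lazy cop number, planar graphs, genus}
\subjclass{05C57, 05C10}

\begin{abstract}
In Lazy Cops and Robbers, only one cop may move in each round. Bal, Bonato, Kinnersley, and Pra\l{}at used separators to show that $O(\sqrt{(g+1)n})$ lazy cops win on every connected $n$-vertex graph of genus $g$. They left open whether this is tight, even for planar graphs. We show that $(g+1)2^{O((\log n)^{3/4})}$ lazy cops suffice. In particular, planar graphs have lazy cop number $n^{o(1)}$. For every $g\le n$, the new bound is best possible up to a factor of $n^{o(1)}$.
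\end{abstract}

\maketitle

\section{Introduction}

Aigner and Fromme~\cite{af} proved that three cops can capture a robber on any connected planar graph, and on graphs of genus $g$ it is known that $(4g+10)/3$ cops suffice~\cite{belp}. These results rest on the fact that one cop can guard a shortest path. The cops fence the robber in with several such paths, whose guards move simultaneously. See~\cite{bm} for a survey.

Offner and Ojakian~\cite{oo} introduced the variant in which only one cop may move at a time. The number of cops then needed is the \emph{lazy cop number} $c_L(G)$. Bal, Bonato, Kinnersley, and Pra\l{}at~\cite{bbkp} proved that $c_L(G)=O(\sqrt{(g+1)n})$ for $n$-vertex graphs of genus $g$ by placing stationary cops on separators. They raised the question of whether this is tight, even in the plane; the question reappears in~\cite{bm}. The separator argument was recently extended to graphs with an excluded induced minor~\cite{fkll}, but to our knowledge no bound of the form $o(\sqrt n)$ has been proved for planar graphs. Planar graphs requiring four lazy cops were found by Gao and Yang~\cite{gy} and by Lim~\cite{lim}. If \emph{two} cops may move in each round, then three cops suffice in the plane~\cite{gm}, and also on the torus, the Klein bottle, and the projective plane~\cite{ls}.

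We answer the tightness question in the negative. In Theorem~\ref{thm:main} we prove that
\[
c_L(G)\le (g+1)\,2^{O((\log n)^{3/4})}.
\]
In Corollary~\ref{cor:tight} we deduce that the largest lazy cop number of a graph with at most $n$ vertices and genus at most $g\le n$ is $(g+1)n^{o(1)}$.

The main step is Theorem~\ref{thm:trap}, which says that few lazy cops can hold the robber in a disc and still have infinitely many moves to spare. We bound the disc by well-separated geodesics and station reserves along them, so that only the geodesic nearest the robber needs a moving guard. The robber can drag guards away from their stations, and sending them back costs almost exactly the time that is available. To gain a surplus, we place a few obstacles on each geodesic that force the robber into detours. These obstacles are instances of the same theorem in much smaller discs.

Our guards use the wide shadows of Gonz\'alez Hermosillo de la Maza and Mohar~\cite{gm}. The fact that a guard on a unique geodesic can rest occasionally is also theirs, and our stable paths are a quantitative form of their bypath-free paths. We also borrow several standard devices: retracts~\cite{bi}, breadth-first trees and their dual trees~\cite{epp,lt}, layering partitions~\cite{cd}, the dyadic subdivision of a walk by geodesics~\cite[Chapter~III.H]{bh}, and the analysis of shortest-job-first scheduling by size classes~\cite{lr}.

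\subsection{Definitions and notation}

The game is played on a finite, simple, connected graph. First the cops and then the robber choose starting vertices; cops may share a vertex. The two sides then alternate turns, beginning with the cops. On their turn, the cops move one of their number along an edge, or they \emph{pass}. On his turn, the robber moves along an edge or stays where he is. He is \emph{captured} when he shares a vertex with a cop. The least number of cops that can force a capture is $c_L(G)$.

Logarithms are to base $2$, and all implied constants are absolute. We write $|\omega|$ for the length of a walk $\omega$, $d(\cdot,\cdot)$ for distance, and $P[x,y]$ for the subpath of $P$ between $x$ and $y$. A \emph{geodesic} is a shortest path. The \emph{Euler genus} of a graph is the least value of $2-\chi(\Sigma)$ over closed surfaces $\Sigma$ in which it embeds. It is at most twice the genus, and it is attained by an embedding whose faces are open discs.

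\section{Discs}

A \emph{disc} is a connected plane graph $D$ whose outer face is bounded by a cycle $\partial D$. By a \emph{face} of a disc we mean a bounded face. The \emph{area} of $D$ is its number of faces, and its \emph{size} is the sum of their lengths. Throughout this section all discs have size at most $m$, and hence at most $m$ vertices and at most $m$ edges. We set
\[
\ell=\lceil\sqrt{\log m}\,\rceil,\qquad J=2^\ell,\qquad M=10\cdot2^{(\log m)^{3/4}},
\]
and note that $\log m=O(J)$.

A set $T\subseteq V(D)$ is \emph{linked} if any two of its vertices are joined by a sequence in $T$ whose consecutive terms share a face. It is a \emph{tripwire} if it is linked, it meets $\partial D$, and for every $s\ge1$ at most $100s$ vertices of $\partial D$ lie within distance $s$ of $T$. A \emph{trap} for $T$ is a placement of lazy cops in $D$, together with a strategy that guarantees the following whenever the robber starts on $T$:
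\begin{enumerate}
\item if the robber is ever on $\partial D$, then he is captured by the end of the cops' next turn;
\item if he is never captured, then the cops pass infinitely often.
\end{enumerate}
Let $h(A)$ be the least integer such that every tripwire in every disc of area at most $A$ has a trap with at most $h(A)$ cops. Thus $h(A)=0$ for $A<1$. Our goal in this section is the following bound.

\begin{theorem}\label{thm:trap}
We have $h(m)\le 2^{O((\log m)^{3/4})}$.
\end{theorem}

We need two pieces of notation. For a closed walk $\omega$ in a disc, $\In(\omega)$ is the unique set of faces whose boundary modulo $2$ consists of the edges that $\omega$ uses an odd number of times. This set depends linearly on $\omega$ modulo $2$.

Next, let $F$ be a subgraph of an embedded graph $G$, and let $\Omega$ be a face of $F$ that is an open disc. Cutting along the facial walk of $\Omega$, so that repeated vertices and edges become distinct, produces a disc $D(\Omega)$. Its faces are the faces of $G$ in $\Omega$. The natural map $D(\Omega)\to G$ sends edges to edges, so it does not increase distances. A walk in $G$ starting in $\Omega$ lifts uniquely until it reaches $\partial D(\Omega)$. Hence a trap in $D(\Omega)$ can be played in $G$, where it confines the robber to $\Omega$.

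\subsection{Walls}

A subpath $P$ of $\partial D$ is \emph{$A$-stable} if every walk $\omega$ in $D$ with ends $x,y\in P$ satisfies
\[
|\omega|\ge |P[x,y]|+\frac{|P|}{2A}\,\bigl|\In(\omega+P[x,y])\bigr| .
\]
Such a path is the unique geodesic between its ends, and its subpaths are $A$-stable.

Let $z,p,q$ be distinct vertices of $\partial D$, and let $\sigma$ be a $p$--$q$ walk avoiding $z$. To \emph{cut along $\sigma$} is to replace $D$ by $D_\sigma=D(\Omega)$, where $\Omega$ is the bounded face of $\partial D\cup\sigma$ at $z$. Let $C$ be the maximal arc of $\partial D$ through $z$ with no internal vertex on $\sigma$. We claim that $\partial D_\sigma$ consists of $C$ and a \emph{new arc} $\sigma'$, and that the image of $\sigma'$ is a subwalk of a $p$--$q$ walk $\sigma^\circ$ with $|\sigma^\circ|\le|\sigma|$ and $D_{\sigma^\circ}=D_\sigma$.

To see this, draw an extra edge $e=pq$ outside $D$. The arc $C$ runs through a face of the connected graph $\sigma+e$ that is incident with $e$. Its facial walk consists of $e$ and a $p$--$q$ walk $\sigma^\circ$. An edge occurs twice in $\sigma^\circ$ only if it is a bridge of $\sigma+e$, in which case it occurs at least twice in $\sigma$. So $|\sigma^\circ|\le|\sigma|$. Finally, $C$ splits this face into two, and the part not incident with $e$ is $\Omega$. The claim follows.

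Cutting does not decrease distances. Also, an $A$-stable subpath of $C$ remains $A$-stable, because a closed walk in $D_\sigma$ and its image in $D$ have the same set $\In(\cdot)$.

\begin{lemma}\label{lem:cut}
Let $D$ have area at most $A$, and let $z,p,q\in\partial D$ be distinct, with $d(p,q)\le s$ and $d(p,z)>2s$. There is a $p$--$q$ walk $\sigma$ with $|\sigma|\le2s$ such that the new arc of $D_\sigma$ is $A$-stable and has length at most $2s$.
\end{lemma}

\begin{proof}
Among $p$--$q$ walks avoiding $z$, choose $\sigma$ to minimize
\[
\Phi(\sigma)=|\sigma|+(s/A)\operatorname{area}(D_\sigma).
\]
Comparison with a geodesic gives $\Phi(\sigma)\le2s$, and we may assume that $\sigma=\sigma^\circ$. Let $\omega$ be a walk in $D_\sigma$ with ends $x,y\in\sigma'$, and let $X=\In(\omega+\sigma'[x,y])$. Since $s\ge|\sigma'|/2$, it is enough to rule out that $|\omega|<|\sigma'[x,y]|+(s/A)|X|$.

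Suppose this holds, and form $\sigma^*$ from $\sigma$ by replacing the image of $\sigma'[x,y]$ with that of $\omega$. Then $|\sigma^*|<\Phi(\sigma)\le2s$, so $\sigma^*$ avoids $z$, and no face at $z$ is in $X$. The faces of $D_\sigma$ outside $X$ form a set whose boundary modulo $2$, taken in $D$, lies in $\partial D\cup\sigma^*$. This set contains the faces at $z$, so it contains all faces of $D_{\sigma^*}$. Therefore $\Phi(\sigma^*)<\Phi(\sigma)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:walls}
Let $T$ be a tripwire in a disc of area at most $A$. Some sequence of cuts avoiding $T$ produces a disc containing $T$ whose boundary is divided into $O(J^2)$ arcs, called \emph{walls}, with the following properties. Here $Z$ is the set of ends of walls and $r(p)=d(p,Z)$, with distances taken in the new disc.
\begin{enumerate}
\item Every wall of length at least $2$ is $A$-stable.
\item If $p,q$ are internal vertices of different walls, then $r(p)\le2J\,d(p,q)$.
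\item Every boundary vertex $p$ satisfies $d(p,T)\ge r(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a boundary vertex $z\in T$, to be used in all cuts. As $T$ is linked, a cut avoiding $T$ keeps every face that meets $T$. Let $s_j=J^{\ell-j}$, so that $s_0\ge m$ and $s_\ell=1$. Divide the boundary into two arcs, and call these and their subarcs \emph{raw}. For $j=1,\dots,\ell$, stage $j$ consists of three steps. In this stage, an arc is \emph{old} if it is what remains of the new arc of a cut made in an earlier stage.
\begin{itemize}
\item[(a)] Divide each raw arc into as few arcs of length at most $s_j$ as possible.
\item[(b)] While some raw arc has ends $p,q$ with $d(p,T)>5s_j$, apply Lemma~\ref{lem:cut} to $p,q$ with $s=s_j$.
\item[(c)] While two different old arcs have internal vertices $p,q$ with $d(p,q)\le s_j$, apply Lemma~\ref{lem:cut} to $p,q$ with $s=s_j$.
\end{itemize}
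Each cut creates one arc, and may shorten or delete others but does not split them. A cut in (b) deletes a raw arc and a cut in (c) reduces the total length of the old arcs, so the stage ends.

By induction, every cut in stage $j$ stays at distance more than $3s_j$ from $T$. Indeed, it stays within $2s_j$ of $p$, and in (c) we have $d(p,T)>3s_{j-1}>5s_j$.

Let $t_j$ be the number of arcs after stage $j$. At that time all raw arcs lie within $6s_j$ of $T$, so they have at most $600s_j$ edges in total. Thus step (a) always adds at most $600J$ arcs. Step (b) does not increase the number of arcs. A cut in (c) deletes a whole arc unless it removes a junction of two old arcs, and no such junction is created during the stage. So step (c) at most doubles the number of arcs. Hence $t_j\le2(t_{j-1}+600J)$, and $t_\ell=O(2^\ell J)=O(J^2)$.

At the end, raw arcs are single edges, which gives (i). On a wall created in stage $j$ we have $r(p)\le s_j<d(p,T)$, and on a raw wall $r(p)=0$. This gives (iii). For (ii), take the largest $j$ with $d(p,q)\le s_j$, so that $s_j\le J\,d(p,q)$. One of the two walls was created in stage $j$ or later, since otherwise step (c) of stage $j$ would not have stopped. Therefore $r(p)\le s_j+d(p,q)\le2s_j$.
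\end{proof}

\subsection{Obstacles}

We first find tripwires in geodesic triangles, and then chain them together.

\begin{lemma}\label{lem:triangle}
Suppose that the boundary of a disc $\Delta$ consists of three geodesics of $\Delta$. Let $P$ be one of them and $B$ the union of the other two. Every internal vertex $y$ of $P$ lies in a tripwire that meets $B$.
\end{lemma}

\begin{proof}
Let $a$ be an end of $P$ and let $k=d(a,y)$. The edges between distance $k-1$ and distance $k$ from $a$ form an edge cut, so their duals form a graph with even degrees. Exactly one of these edges is on $P$. Following a dual cycle through it, we find vertices $y=v_0,v_1,\dots,v_t$ at distance $k$ from $a$ such that consecutive ones share a face and $v_t\in B$. For all $j$ and all $p\in P$,
\begin{equation}\label{eq:level}
d(p,y)=|d(a,p)-k|\le d(p,v_j).
\end{equation}
Let $i$ be least with $d(v_i,B)\le d(v_i,y)/4$, and let $R$ be a shortest path from $v_i$ to $B$, ending at $y'$. The set $T=\{v_0,\dots,v_i\}\cup V(R)$ is linked.

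Let $p\in\partial\Delta$ be within distance $s\ge1$ of $v\in T$. Suppose first that $v=v_j$ with $j<i$. If $p\in P$, then $d(p,y)\le s$ by~\eqref{eq:level}. If $p\in B$, then $d(v,y)<4s$, so $d(p,y)\le5s$. Now suppose that $v\in R$. If $p\in B$, then $d(v,y')\le s$, so $d(p,y')\le2s$. If $p\in P$, then~\eqref{eq:level} gives
\[
4|R|\le d(v_i,y)\le2d(v_i,p)\le2(|R|+s),
\]
so $|R|\le s$ and $d(p,y)\le2s$. In all cases $p$ is within $5s$ of $y$ or $y'$. A ball of radius $5s$ contains at most $10s+1$ vertices of a geodesic, so there are at most $66s$ choices for $p$.
\end{proof}

For a geodesic $P$ of length $L$ from $a$ to $b$, the \emph{excess} of a vertex $v$ is $\ex(v)=d(a,v)+d(v,b)-L$.

\begin{lemma}\label{lem:obstacle}
Let $P\subseteq\partial D$ be an $A$-stable path of length $L$, and let $y$ be an internal vertex of $P$. There is a set $W_y$, consisting of $y$ and $O(\log m)$ tripwires, with the following properties.
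\begin{enumerate}
\item Each of these tripwires belongs to a disc of area at most $10A/M$ bounded by a cycle of $D$.
\item Every walk in $D-W_y$ joining the two components of $P-y$ contains a vertex of excess greater than $L/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,b$ be the ends of $P$, and let $U=\{v:\ex(v)\le L/M\}$. Every geodesic from a vertex of $U$ to $a$ or $b$ stays in $U$, so $D[U]$ is connected. Let $H$ consist of $D[U]$ and everything inside its bounded faces. The outer facial walk of $H$ consists of $P$ and a walk $a=u_0,u_1,\dots,u_t=b$ in $U$, where $t\le2m$. For $i\le j$, planarity forces an $a$--$u_j$ geodesic to meet a $u_i$--$b$ geodesic. Exchanging their parts at a common vertex gives
\begin{equation}\label{eq:cross}
d_H(u_i,u_j)\le d(a,u_j)+d(u_i,b)-L .
\end{equation}
Let $\Gamma_{ij}$ be a $u_i$--$u_j$ geodesic of $H$, with ties broken by one generic small perturbation of the edge lengths. Any two of these paths that meet do so in a path.

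We maintain indices $i<j$ and a vertex $v\in\Gamma_{ij}$, starting with $\Gamma_{0t}=P$ and $v=y$. While $j>i+1$, put $k=\lfloor(i+j)/2\rfloor$. If $v$ lies on $\Gamma_{ik}$ or $\Gamma_{kj}$, continue with that path. Otherwise, $\Gamma_{ij}+\Gamma_{ik}+\Gamma_{kj}$ is, modulo $2$, a cycle with three geodesic sides, and $v$ is internal to the side on $\Gamma_{ij}$. This cycle bounds a disc $\Delta\subseteq H$. Lemma~\ref{lem:triangle} gives a tripwire in $\Delta$ containing $v$ and a vertex of $\Gamma_{ik}$ or $\Gamma_{kj}$, and we continue with that vertex and that path. After $O(\log m)$ steps we have $j=i+1$, so $v\in\{u_i,u_{i+1}\}$. Let $W_y$ consist of $y$ and the tripwires used. It is linked in $D$.

For (i), extend each of the walks $\Gamma_{ij}$ and $\Gamma_{ik}\Gamma_{kj}$ by the same geodesics from $a$ to $u_i$ and from $u_j$ to $b$. By~\eqref{eq:cross}, the resulting walks $\omega_1,\omega_2$ have lengths at most $L+2L/M$ and $L+3L/M$. The faces of $\Delta$ form the symmetric difference of $\In(\omega_1+P)$ and $\In(\omega_2+P)$. By stability, there are at most $4A/M+6A/M$ of them.

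For (ii), suppose that a walk $\omega$ in $D[U]-W_y$ joins vertices $p,q$ in different components of $P-y$. Let $X=\In(\omega+P[p,q])$. At a vertex of $W_y$, this closed walk can only use edges of $\partial D$. Hence either all faces at that vertex are in $X$ or none are. The faces at $y$ are in $X$, and $W_y$ is linked, so all faces at the final vertex $v$ are in $X$.

Consider the angle of the outer face of $H$ at the occurrence of $v$ in $u_0,\dots,u_t$. A bounded face of $D$ in this angle would lie outside $H$, and so outside $X$. The angle therefore belongs to the outer face of $D$, and $v$ is not internal to $P$. But then $v$ is incident with an edge of $\partial D$ not on $P$. The closed walk does not use this edge, so the face beside it is not in $X$, a contradiction.
\end{proof}

\subsection{The cops' strategy}

\begin{proof}[Proof of Theorem~\ref{thm:trap}]
We show that
\begin{equation}\label{eq:rec}
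h(A)\le O(J^{19}M^3)+O(J^7)\,h(10A/M).
\end{equation}
Starting from $A=m$, this recursion ends after at most $(\log m)^{1/4}+1$ steps. As $\log J=O(\sqrt{\log m})$, the theorem follows.

Let $T$ be a tripwire in a disc of area at most $A$. It suffices to build a trap for $T$ in the disc $D$ given by Lemma~\ref{lem:walls}. Put
\[
\theta=\frac1{4M},\qquad \delta=\frac1{8J},\qquad \eta=\frac{\theta}{200J},\qquad \rho(p)=\eta\,r(p).
\]
We identify the vertices of a wall of length $L$ with $0,1,\dots,L$.

\smallskip\noindent\textbf{Placement.}
For $0<\eps<1$, let $N_\eps$ consist of $Z$ and all wall vertices $p$ such that, for some integer $0\le i\le\log m$, we have $2^i\mid p$ and $r(p)\le2^{i+2}/\eps$. Walls are geodesics, so each choice of a wall, a vertex of $Z$, and $i$ contributes $O(1/\eps)$ vertices. Thus $|N_\eps|=O(J^5/\eps)$. An \emph{$\eps$-gap} is a subpath of a wall between consecutive vertices of $N_\eps$. A wall vertex $p\notin N_\eps$ has $\eps r(p)>4$ and lies in an $\eps$-gap of length at most $\eps r(p)$. To see the latter, choose $i$ with $2^i\le\eps r(p)<2^{i+1}$ and consider the multiples of $2^i$ nearest to $p$.

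The vertices of $N_\eta\supseteq N_\delta$ are the \emph{stations}; there are $S=O(J^6M)$ of them. We place $\Theta(S^2\log m)$ cops on each station, and show at the end that no station is ever emptied. For every $y\in N_\delta\setminus Z$, apply Lemma~\ref{lem:obstacle} to $y$ and its wall, and set up a trap for each tripwire obtained. The number of cops used is within the bound~\eqref{eq:rec}.

If the robber ever stands on one of these tripwires, we switch permanently to the strategy of its trap, which gives both required properties. Every $y\in N_\delta$ is occupied by a cop. We may therefore assume that the robber never visits $W=\bigcup_yW_y$.

\smallskip\noindent\textbf{The strategy.}
A wall vertex $p$ that is not a station is a \emph{foot} of a vertex $v$ if $D-W$ contains a $v$--$p$ path of length at most $4\rho(p)$. Note that $\rho(p)>4$. Suppose that $u$ and $v$ have feet $p$ and $q$ on different walls, and let $\rho=\max\{\rho(p),\rho(q)\}$. Lemma~\ref{lem:walls}(ii) gives $\rho\le\theta(d(u,v)+8\rho)/100$, so
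\begin{equation}\label{eq:apart}
\rho\le\theta\,d(u,v)/50 .
\end{equation}
In particular, all feet of a vertex lie on one wall.

Here a \emph{round} is a turn of the robber followed by a turn of the cops; in round $0$ the robber is just at his starting vertex. A round is a \emph{contact} with a wall if, after his turn, the robber has a foot on that wall. Group the contacts into maximal runs with the same wall. The $i$th \emph{visit} is the interval of rounds from the first contact $\alpha_i$ of the $i$th run to its last contact $\beta_i$, except that a final visit lasts forever. Choose feet $p_i,q_i$ of the robber in rounds $\alpha_i,\beta_i$, and let $x_i,y_i$ be ends of the $\eta$-gaps containing $p_i,q_i$, respectively.

Let $P$ be the wall of the most recent contact, with ends $a=0$ and $b=L$. One cop on $P$ is the \emph{guard}; we call its position $w$. The \emph{wide shadow} of a robber at $v$ is the interval
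\[
I=[\,L-d(v,b),\ d(v,a)\,].
\]
It has length $\ex(v)$ and meets $[0,L]$, and each of its ends moves by at most one per round. If $v\in P$, then $I=\{v\}$. If $v\notin P$, then $\ex(v)\ge1$, since $P$ is the unique $a$--$b$ geodesic. The \emph{lag} is the distance from $w$ to the interval $I$.

Apart from the guard, cops move only to carry out \emph{jobs}. A job sends a cop along a geodesic to a station, and its \emph{size} is the length of that geodesic. Jobs of size zero are complete at once. A job has \emph{class} $k$ if its size is in $(2^{k-1},2^k]$. For each ordered pair of stations we keep a counter $f(y,x)$, initially zero. Whenever $\lfloor f(y,x)\rfloor$ increases, a cop at $y$ gets a job to go to $x$. On their turn the cops act as follows.
\begin{itemize}
\item[(S1)] In round $\alpha_1$, a cop at $x_1$ becomes the guard. In round $\alpha_{i+1}$, where $i\ge1$, the cops first make the $i$th \emph{switch}: the old guard gets a job to go to $y_i$, the counter $f(y_i,x_i)$ increases by $\theta$, the counter $f(y_i,x_{i+1})$ increases by $1-\theta$, and a cop at $x_{i+1}$ becomes the guard.
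\item[(S2)] Suppose that the round is a contact and $w\notin I$. If there are stations strictly between $w$ and $I$, let $c$ be the one nearest to $I$; the guard gets a job to go to $c$, called a \emph{relay}, and a cop at $c$ becomes the guard. In either case, the guard then steps along $P$ towards $I$.
\item[(S3)] If (S2) does not apply, the round is \emph{free}. The cops advance the oldest unfinished job of the lowest class by one step, or pass if there is none.
\end{itemize}
At most one cop moves in each round.

\smallskip\noindent\textbf{The walls hold.}
Consider a contact with foot $p$. All of $I$ is within $4\rho(p)$ of $p$. Any $\eta$-gap meeting $I$ is a single edge or has an internal vertex within $4\rho(p)+1$ of $p$, so its length is at most $\rho(p)+\eta(4\rho(p)+1)\le2\rho(p)$. After the contact, no station lies strictly between $w$ and $I$. Hence
\begin{equation}\label{eq:near}
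|w-p|\le6\rho(p).
\end{equation}

Suppose that the following rounds are contacts with the same wall. Once the lag is zero at the end of a round, it remains so. If it is not yet zero, say $w<\min I$, let $c$ be the first station after $w$. Then $\min I\le c\le w+2\rho(p)$. If $\min I$ reaches $c+1$ while the guard is still behind, a relay and one step make the lag zero. Otherwise the guard advances towards $c$ in every round until it enters $I$. So the lag becomes zero within $2\rho(p)$ further rounds.

Now suppose that the robber reaches a boundary vertex $p$. If $p$ is a station, he is captured. If not, then by Lemma~\ref{lem:walls}(iii) he has made at least $r(p)\ge4\rho(p)$ moves. His own walk shows that $p$ was a foot in this round and in each of the preceding $\lfloor4\rho(p)\rfloor$ rounds. The lag is therefore zero at the end of this round, and the guard captures him.

\smallskip\noindent\textbf{The cost of relays and switches.}
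Call a round of a visit, other than its first, \emph{slack} if the robber's turn does not increase the lag. Write $\free(\mathcal I)$ and $\slack(\mathcal I)$ for the numbers of free and slack rounds in an interval $\mathcal I$. The robber increases the lag by at most one per round, a step of the guard decreases it by one, and a relay decreases it by the size of the relay. Thus, if $\tau\le\tau'$ lie in one visit and the lag at the end of round $\tau$ is $\lambda$, then $\mathcal I=(\tau,\tau']$ satisfies
\begin{equation}\label{eq:relay}
\text{total size of the relays issued in }\mathcal I\ \le\ \lambda+\free(\mathcal I)-\slack(\mathcal I).
\end{equation}
The same holds for $\mathcal I=[\alpha_i,\tau']$, with $\lambda$ equal to the lag $\Lambda_i$ just after (S1) in round $\alpha_i$.

Let $E_i$ be the \emph{cost} of the $i$th switch, defined as the size of the old guard's job plus $\theta\,d(y_i,x_i)+(1-\theta)\,d(y_i,x_{i+1})$. Let $k_i$ be the number of slack rounds in visit $i$, and let $F_i=\alpha_{i+1}-\beta_i$. The $F_i-1$ rounds between the two visits are all free. We first show that
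\begin{equation}\label{eq:drag}
\theta\,d(x_i,y_i)\le\theta F_i/2+k_i .
\end{equation}
Put $\rho=\max\{\rho(q_i),\rho(p_{i+1})\}$, so that $4<\rho\le\theta F_i/50$ by~\eqref{eq:apart}.

\emph{Case 1: $p_i$ and $q_i$ lie in the same $\delta$-gap.} This gap also contains $x_i$ and $y_i$. Hence $d(x_i,y_i)\le\delta r(q_i)\le\delta\rho/\eta\le F_i/2$.

\emph{Case 2: some $y\in N_\delta$ lies between $p_i$ and $q_i$.} Extend the robber's walk during the visit by the short paths to the feet $p_i$ and $q_i$. The result avoids $W_y$, so by Lemma~\ref{lem:obstacle} it contains a vertex of excess greater than $L/M$. Since $r\le L/2$ on the wall, every vertex of the two short paths has excess at most $4\eta L\le L/(2M)$. So the robber's excess rises by at least $L/(2M)$ during the visit. It changes by at most $2$ per round, and hence increases in at least $\theta L$ rounds. In such a round neither $d(v,a)$ nor $d(v,b)$ decreases, so $I$ grows and the round is slack. Thus $k_i\ge\theta L\ge\theta\,d(x_i,y_i)$, which proves~\eqref{eq:drag}.

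By~\eqref{eq:near}, the old guard's job has size at most $7\rho$. We also have $d(y_i,x_{i+1})\le F_i+10\rho$ and $\Lambda_{i+1}\le5\rho$. Together with~\eqref{eq:drag}, this gives $E_i+\Lambda_{i+1}\le F_i-\theta F_i/2+22\rho+k_i$. As $\theta F_i/2\ge25\rho$, we obtain
\begin{equation}\label{eq:switch}
E_i+\Lambda_{i+1}+1\le(F_i-1)+k_i\qquad\text{and}\qquad\Lambda_{i+1}\le F_i-1 .
\end{equation}

\smallskip\noindent\textbf{The cops pass infinitely often.}
Suppose that the robber is never captured. At any time, the total size of all jobs issued is at most the total size of the relays plus the total cost of the switches. Summing~\eqref{eq:relay} and~\eqref{eq:switch} over the first $j$ visits shows that the cops pass at least $j-\Lambda_1$ times before round $\alpha_{j+1}$. This settles the case of infinitely many visits. If there are no visits, the cops always pass.

If there is a final visit, then by~\eqref{eq:relay} it suffices to show that it has infinitely many slack rounds. In a round that is not slack we may assume, by symmetry, that the robber moves closer to $b$ and that $w<\min I$ after his turn. At the end of the round, $w\le\min I\le\max I-1$. So if the next round is not slack either, the robber again moves closer to $b$. This cannot happen more than $m$ times in a row.

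\smallskip\noindent\textbf{No station is emptied.}
Fix $s\ge1$, and call a job \emph{small} if its size is at most $s$. We claim that every interval $\mathcal I$ of rounds satisfies
\begin{equation}\label{eq:small}
\text{total size of the small jobs issued in }\mathcal I\ \le\ \free(\mathcal I)+(S^2+6)s .
\end{equation}

First let $\mathcal I'$ be an interval within one visit that contains at least two small relays. Say the second of them goes from $w$ to $c>w$. At the end of the preceding contact, the guard was at $w$ and $\min I\le c$, whereas now $\min I>c$. So at the end of that contact or of some round in between, $\min I=c$ and the lag was at most $s$. Applying~\eqref{eq:relay} from that round onwards shows that the small relays in $\mathcal I'$ have total size at most $\free(\mathcal I')+2s$. This is also true if there are fewer than two.

For each pair $(y,x)$, the number of jobs that its counter issues in $\mathcal I$ exceeds the increase of the counter by less than one. So, at the price of $S^2s$, we may replace the small jobs issued by counters with the corresponding terms in the costs of the switches. Let visit $i$ be the first to meet $\mathcal I$; if there is none, no jobs are issued. We have just bounded its small relays. The switches at its two ends contribute at most $2s$ each. If visit $i+1$ meets $\mathcal I$, then summing~\eqref{eq:relay} and~\eqref{eq:switch} bounds all remaining relays and switches by $\Lambda_{i+1}$ plus the number of free rounds of $\mathcal I$ from $\alpha_{i+1}$ onwards. Finally, $\Lambda_{i+1}$ is at most the number of free rounds between visits $i$ and $i+1$. This proves~\eqref{eq:small}.

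Apply~\eqref{eq:small} with $s=2^k$ to the rounds since the last time that no job of class at most $k$ was unfinished. Every free round in this interval was spent on such jobs, so at most $(S^2+6)2^k$ steps of them remain. At most one unfinished job of class $k$ has been started. Hence there are $O(S^2)$ unfinished jobs in each class, and $O(S^2\log m)$ in all.

Now count the cops at a station $x$ as if all jobs were complete. Relays do not change this count. The counters $f(x,\cdot)$ sum to the number of old guards sent to $x$ at switches, so they remove no more cops than those guards supply. If $j$ of the visits so far have $x_i=x$, then $j$ guards were taken from $x$ in (S1). The counters $f(\cdot,x)$ then sum to at least $j-1$, so they have supplied at least $j-1-S$ cops. Allowing for unfinished jobs, $x$ is never more than $O(S^2\log m)$ cops below its initial supply. A large enough implied constant in the placement therefore keeps every station occupied, and~\eqref{eq:rec} follows.
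\end{proof}

\section{Graphs on surfaces}

We can now prove our main result, which covers non-orientable surfaces as well.

\begin{theorem}\label{thm:main}
Every connected graph $G$ with $n\ge3$ vertices and Euler genus $\gamma$ satisfies
\[
c_L(G)\le(\gamma+1)\,2^{O((\log n)^{3/4})}.
\]
\end{theorem}

\subsection{Upper bound}

We divide the surface into discs, and use separators made of tripwires to drive the robber into ever smaller ones.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed $G$ with Euler genus $\gamma$ so that all faces are open discs. In each face add a vertex, and join it to every angle of the face by a path of length $n$. Call the result $G'$. Each face of $G'$ is bounded by one edge of $G$ and two of the new paths, so the face lengths sum to at most $m=2n^3$.

Map each added central vertex to any vertex of $G$, and each new path to a walk in $G$, with pauses, between the images of its ends. This map fixes $G$ and sends adjacent vertices to adjacent or equal ones. Cops in $G$ can follow the images of cops in $G'$, so $c_L(G)\le c_L(G')$. From now on we play on $G'$.

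\smallskip\noindent\textbf{Pieces.}
Let $\mathcal T$ be a breadth-first spanning tree of $G'$. The \emph{level} of a vertex is its distance from the root. The duals of the edges outside $\mathcal T$ form a connected graph $G^*$ on the faces of $G'$. By Euler's formula, it has $\gamma$ more edges than a spanning tree. Its maximum degree is at most $3$, since $\mathcal T$ omits at most one edge of each new path.

We maintain a nonempty set $Y$ of edges of $G^*$ such that $G^*-Y$ is a forest. The components of this forest are the \emph{pieces}, and the ends of edges of $Y$ in a piece are its \emph{ports}. Start with a single edge if $\gamma=0$, and with the complement of a spanning tree otherwise. By the degree bound, a piece with $t\ge4$ ports has an edge with at least two ports on each side. Adding this edge to $Y$ gives two pieces with between $3$ and $t-1$ ports each, and $t+2$ ports in total. Repeating this, we reach at most $2\gamma+2$ pieces, each with at most three ports.

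A piece with at most three ports and at least two faces has an edge with at most two ports on each side. So it can in turn be \emph{split} into two pieces with at most three ports each.

Each piece $R$ corresponds to a face of the graph formed by $\mathcal T$ and the edges dual to $Y$, and this face is an open disc. Repeatedly delete vertices of degree one from that graph, and let $D_R$ be the disc obtained by cutting out the resulting face. Its boundary walk does not backtrack, so it consists of at most three paths of $\mathcal T$ joined by single edges. Consequently, $\partial D_R$ has at most six vertices on each level. If $R$ is a single face, then all vertices of $D_R$ are on its boundary.

\smallskip\noindent\textbf{Separators.}
Order the vertices of $G'$ by nondecreasing level, and let $X$ be a nonempty set of vertices. Among all components of subgraphs induced by final segments of this order, let $K$ be a minimal one containing more than half of $X$. Let $u$ be the first vertex of $K$, and let $B$ be the set of edges leaving $K$. Then each component of $G'-B-u$ contains at most half of $X$.

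Every edge of $B$ joins $K$ to a vertex preceding $u$, so the levels of its ends are within one of the level of $u$. The vertices preceding $u$, if there are any, induce a connected graph, and hence so does the complement of $K$. Thus $B$ is empty or a minimal edge cut. Its dual has at most $\gamma+1$ components. Indeed, each component is a cycle modulo $2$, and the first homology group of the surface modulo $2$ has dimension $\gamma$. So any $\gamma+1$ components include a nonempty null-homologous subfamily. This subfamily is dual to an edge cut, which must be all of $B$.

Given a family of $O(\gamma+1)$ pieces, called \emph{live}, the cops \emph{separate $X$} as follows. They occupy $u$ and, for each live piece $R$, the at most $18$ vertices of $\partial D_R$ whose level is within one of the level of $u$. Discard the $O(\gamma+1)$ edges of $B$ on the boundaries of these discs; their ends are now occupied. The duals of the remaining edges of $B$ form $O(\gamma+1)$ components, and any component that meets a live piece $R$ lies inside $R$.

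For each such component, the ends of the corresponding edges form a linked set in $D_R$. At most $6(2s+3)$ boundary vertices lie within distance $s$ of this set. Add a shortest path from the set to $\partial D_R$, ending at $z$. A boundary vertex within $s$ of this path is within $2s$ of $z$, and there are at most $6(4s+1)$ of these. We therefore have a tripwire, and the cops set up a trap for it.

This uses $O(\gamma+1)\,h(m)$ cops. Once they are in place, a robber who traverses an edge of $B$ incident with a face of a live piece is either captured or stands on a tripwire whose trap is ready.

\smallskip\noindent\textbf{The strategy.}
The cops play in phases. In the first phase all pieces are live, and all cops and all turns are \emph{spare}. In each later phase, a running trap holds the robber in the interior of some $D_R$, and the live pieces are the two obtained by splitting $R$. The cops outside this trap are then spare, and so are the infinitely many turns on which it passes.

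In each phase, start with $X=V(G')$, and use spare cops and spare turns to separate $X$. Leave these cops in place, replace $X$ by its intersection with the robber's component of $G'-B-u$, and repeat. As long as the robber is not captured and avoids the tripwires whose traps are ready, he remains in $X$. Each repetition at least halves $|X|$. So within $\log m+1$ repetitions he is captured, or he stands on such a tripwire in a live piece. In the latter case the cops start its trap, abandon the previous one, and begin the next phase.

The piece holding the robber shrinks from one phase to the next, and he is captured at the latest when it is a single face. Hence
\[
c_L(G')\le h(m)+O\bigl((\gamma+1)\log m\bigr)\,h(m),
\]
and Theorem~\ref{thm:trap} completes the proof.
\end{proof}

\subsection{Lower bound}

Let $c_L(n,g)$ be the largest lazy cop number of a connected graph with at most $n$ vertices and genus at most $g$. The known lower bound for hypercubes shows that the dependence on the genus in Theorem~\ref{thm:main} is essentially correct.

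\begin{corollary}\label{cor:tight}
Uniformly for $0\le g\le n$,
\[
\Omega\!\left(\frac{g+1}{\log^5n}\right)\le c_L(n,g)\le(g+1)\,2^{O((\log n)^{3/4})}.
\]
In particular, $c_L(n,g)=(g+1)n^{o(1)}$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:main}. For the lower bound we may assume that $g$ is large. Let $k$ be the largest integer with $k2^k\le g$. The hypercube $Q_k$ has at most $n$ vertices and at most $g$ edges, so its genus is at most $g$. By~\cite[Theorem~3.1]{bbkp}, we have $c_L(Q_k)=\Omega(2^k/k^{7/2+\eps})$ for every fixed $\eps>0$. Taking $\eps=1/2$ gives $c_L(Q_k)=\Omega(g/\log^5g)$.
\end{proof}

Thus the separator bound of~\cite{bbkp} has the correct exponent only when the genus is nearly linear in $n$. We have not determined the growth of the subpolynomial factor. It would be interesting to know whether polylogarithmically many lazy cops suffice on planar graphs, and whether $n^{o(1)}$ suffice in every proper minor-closed class.

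\end{document}
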